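# Thin groups of fractions satisfy polynomial isoperimetric inequalities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that thin groups of fractions satisfy a quadratic isoperimetric inequality for loops. We prove, with no further hypothesis, that they are of type $F_\infty$ and satisfy polynomial isoperimetric inequalities in every dimension, with exponents independent of the group. We give criteria for automaticity and biautomaticity that require no Garside element. We also show that a Garside element need not exist, that normal forms need not have equal lengths, and that equal lengths do not imply the fellow traveller property used in Dehornoy's automaticity theorem.

## 1. Introduction

An *Ore monoid* is a cancellative monoid $M$ in which any two elements have a common right multiple. It embeds in its group of fractions $G=MM^{-1}$. Let $U$ be the group of units of $M$. For $g,h\in G$, write $g\le h$ if $g^{-1}h\in M$. On $M$ this preorder is left divisibility.

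Following Dehornoy [D], a subset $S$ *spans* $M$ if it generates $M$, contains $1$, satisfies $SU\subseteq S$, and has the following property:

> if $x,y\in S$ and $x,y\le z$, there are $x',y'\in S$ with $xy'=yx'\le z$.

If some finite set spans $M$, then $M$ is *thin* and $G$ is a *thin group of fractions*. An element $\Delta$ is a *Garside element* if its set of left divisors $\mathrm{Div}(\Delta)$ is finite and spans $M$. An *mcm* is a minimal common right multiple; it need not be unique.

Suppose $S$ is finite. For $x\in M$ put $T(x)=\{s\in S:s\le x\}$. A *head* of $x$ is an mcm of $T(x)$ that divides $x$. A decomposition $x=x_1\cdots x_n$ is *$S$-normal* if each $x_i$ is a head of $x_i\cdots x_n$. This is [D, Definition 7.2]; we exclude unit factors unless $n=1$. For $S=\mathrm{Div}(\Delta)$ one says *$\Delta$-normal*. Numbering in [D] refers to the arXiv version.

### Previous results

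The main statements of [D] are the following.

* **[D, Theorem 1.1].** Every thin group of fractions has a finite presentation satisfying a quadratic isoperimetric inequality.
* **[D, Theorem 1.2].** If $M$ has a Garside element $\Delta$, and all $\Delta$-normal decompositions of each element have the same length, then $G$ is automatic.

More is known for Garside groups, where least common multiples exist. They are biautomatic [D2] and have finite classifying spaces [CMW]. They have the falsification by fellow traveller property (Holt [Ho]), and they are Helly (Huang–Osajda [HO]; see also Haettel [Ha]). These results all use the lattice structure. I know of no improvement of [D] for general thin groups.

### New results

A group is of type $F_\infty$ if it has a classifying space with finitely many cells in each dimension. Let $X$ be the universal cover of such a space. The filling function $\mathrm{FV}_n(m)$ is the least number $V$ such that every integral cellular $n$-cycle of $X$ of $\ell^1$-norm at most $m$ bounds a chain of norm at most $V$.

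**Theorem A.** *There are constants $\alpha_1,\alpha_2,\dots$ with the following property. Every thin group of fractions $G$ is of type $F_\infty$, and*
$$\mathrm{FV}_n(m)=O(m^{1+\alpha_n})\qquad\text{for every }n\ge1.$$
*Moreover, the word problem of $G$ is solvable in deterministic quadratic time.*

This extends [D, Theorem 1.1] to all dimensions under the same hypothesis. It does not follow from that theorem: Stallings' group has quadratic Dehn function but is not of type $F_3$ [DERY].

The next two theorems assume neither a Garside element nor a condition on lengths. Distances are taken in a word metric on $G$.

**Theorem B.** *Let $M$ be a thin Ore monoid. Suppose that any two mcms of the same pair of elements are at uniformly bounded distance. Then $G$ acts properly and cocompactly on a Helly graph. In particular, $G$ is biautomatic.*

The end of [D] points to this hypothesis as relevant to biautomaticity. Garside groups are a special case.

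**Theorem C.** *Let $M$ be an Ore monoid with a finite spanning set $S$. Suppose that any two $S$-normal decompositions of the same element are at uniformly bounded synchronous distance. Then $G$ is automatic.*

With a Garside element alone, we extend Holt's theorem.

**Theorem D.** *If $M$ has a Garside element $\Delta$, then $G$ has the falsification by fellow traveller property with respect to $\mathrm{Div}(\Delta)^{\pm1}$. Hence, for these generators, the geodesic words form a regular language and the growth series is rational.*

**Theorem E.**

1. *There is a thin Ore monoid with no Garside element. It satisfies the hypotheses of Theorems B and C.*
2. *There is a thin monoid with a Garside element $\Delta$ in which some element has $\Delta$-normal decompositions of different lengths.*
3. *There is a monoid satisfying the hypotheses of [D, Theorem 1.2] in which two $\Delta$-normal decompositions of the same element can be arbitrarily far apart.*

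Part 1 answers [D, Question 9.16] negatively. Part 2 does the same for the first formulation of [D, Question 9.14]. Part 3 refutes [D, Proposition 9.7], on which the proof of [D, Theorem 1.2] rests. Theorem C restores automaticity in the case of unique normal forms, which is the case used in the applications in [D].

**What is not proved.** I do not prove that every thin group of fractions is automatic. I neither prove nor refute the literal statement of [D, Theorem 1.2], since the group in Theorem E(3) is abelian. The exponents $\alpha_n$ are not claimed to be optimal.

The only results of [D] used in the proofs are Lemma 2.5, Proposition 2.7, Theorem 1.1, Lemma 8.3(i) and Proposition 8.5. None depends on its normal form theory.

## 2. Preliminaries

Let $M$ be an Ore monoid with a spanning set $S$, not yet assumed finite. By the Ore condition, every finite subset of $G$ has an upper bound. By [D, Proposition 2.7], $US=SU=S$. Put $S^0=U$, and for $g\le h$ define
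$$\lambda(g,h)=\min\{k\ge0:g^{-1}h\in S^k\}.$$
Then $\lambda(g,k)\le\lambda(g,h)+\lambda(h,k)$ whenever $g\le h\le k$.

**Lemma 2.1 (square lemma).** *If $g\le a\le z$ and $g\le b\le z$, there is $e$ with $a,b\le e\le z$ and*
$$\lambda(a,e)\le\lambda(g,b),\qquad \lambda(b,e)\le\lambda(g,a).$$

This is [D, Lemma 2.5], translated by $g$. It is proved by filling a grid using the defining property of $S$. If $a\in gU$, take $e=b$, and symmetrically if $b\in gU$.

Taking $b=z$ gives
$$g\le a\le z\quad\Longrightarrow\quad\lambda(a,z)\le\lambda(g,z).\tag{2.1}$$

For the rest of this section $S$ is finite. Put $N=|S|$, and let $d$ be the word metric for $S^{\pm1}$. By (2.1), every interval $[g,h]=\{a:g\le a\le h\}$ is finite. Hence every upper bound of a nonempty set lies above a minimal upper bound.

Define
$$\delta(g,h)=\min\{\lambda(g,e):e\ge g,h\}.$$

**Lemma 2.2.** *The function $\delta$ satisfies the triangle inequality. We have $\delta\le d$, and $\delta(g,h)=0$ if $h\le g$. There is a function $f$ such that $\delta(g,h),\delta(h,g)\le k$ implies $d(g,h)\le f(k)$.*

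*Proof.* Let $e$ and $e'$ realise $\delta(g,h)$ and $\delta(h,h')$. The square lemma at $h$ gives $e''\ge e,e'$ with $\lambda(e,e'')\le\delta(h,h')$. This proves the triangle inequality. Clearly $\delta(g,h)=0$ for $h\le g$, and $\delta(g,gs)\le1$ for $s\in S$. Hence $\delta\le d$.

For the last assertion, choose $e\ge g,h$ with $\lambda(h,e)\le k$. Then $\delta(g,e)\le2k$, so $g^{-1}e\in[1,x]$ for some $x\in S^{2k}$. This leaves finitely many possibilities for $g^{-1}e$, and therefore for $g^{-1}h$. ∎

For $k\ge1$ put $T_k(x)=\{t\in S^k:t\le x\}$, so that $T_1=T$. For $a,x\in M$, the square lemma gives
$$T_k(ax)=\{t\in S^k:\ t\le at'\text{ for some }t'\in T_k(x)\}.\tag{2.2}$$
Thus a finite automaton reading a positive word from right to left computes $T_k$ of every suffix.

**Proposition 2.3.** *The word problem of $G$ is solvable in deterministic quadratic time.*

*Proof.* For each $s,t\in S$ fix a relation $s^{-1}t=t's'^{-1}$ with $s',t'\in S$. Moving positive letters to the left transforms a word of length $n$, in time $O(n^2)$, into $pq^{-1}$ with $p,q$ positive words of total length $n$. We must decide whether $p=q$ in $M$.

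Let $s$ be the first letter of $p$, and write $q=q_1\cdots q_m$. We may assume $m\ge1$, since $1\in S$. Compute $T$ of all suffixes of $q$ by (2.2). If $s\notin T(q)$, reject. Otherwise put $t_0=s$ and successively choose
$$q_i'\in S,\qquad t_i\in T(q_{i+1}\cdots q_m),\qquad\text{with}\quad t_{i-1}q_i'=q_it_i.$$
These exist by the square lemma and are found in a finite table. Then $t_m\in U$, and
$$s^{-1}q=q_1'\cdots q_{m-1}'(q_m't_m^{-1})$$
is again a word of length $m$ over $S$.

So one letter of $p$ can be cancelled in linear time. When $p$ is exhausted, check that all remaining letters are units with product $1$ in the finite group $U$. ∎

## 3. Filling in every dimension

Until §3.3 the spanning set $S$ may be infinite.

The principle that subdividing cells into boundedly many smaller cells gives polynomial fillings is due to Gromov and Papasoglu for loops, and to Riley [Ri] in higher dimensions. The task is to construct the subdivisions. The square lemma does not give coherent grids of higher dimension, because different orders of completing squares can give different results. We instead alternate pushing a cycle upwards with subdividing it, by induction on dimension.

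### 3.1 Metrics on down-sets

For $z\in G$ let $D_z=\{g:g\le z\}$, and let $D_\infty=G$. The square lemma holds within each $D_z$, including $D_\infty$.

Call a finite set $F\subseteq D_z$ *$r$-small* if it has an upper bound $e\in D_z$ with $\lambda(v,e)\le r$ for all $v\in F$. We call $e$ a *witness*.

Suppose that an $r$-small set and an $r'$-small set share a point $v$. Applying the square lemma at $v$ to their witnesses shows that their union is $(r+r')$-small. Consequently
$$\rho_z(v,w)=\min\{r:\{v,w\}\text{ is }r\text{-small in }D_z\}$$
is a pseudometric on $D_z$. The same observation gives:

**(3.1)** *A set of at most $m$ points, all within $\rho_z$-distance $r$ of one of them, is $mr$-small.*

We have $\rho_z(v,w)\le\lambda(v,w)$ for $v\le w$ in $D_z$. The pseudometric $\rho=\rho_\infty$ is left invariant.

An *$n$-simplex* is any tuple $(v_0,\dots,v_n)$ of points. Chains have integer coefficients, the usual boundary, and the $\ell^1$-norm $\|\cdot\|$. Complexes are augmented, so a $0$-cycle has coefficient sum zero, and chain maps preserve the augmentation. The *mesh* of a chain is the largest diameter of one of its simplices. Let $v*c$ be obtained by prefixing $v$ to each simplex of $c$. If $c$ is a cycle, then $\partial(v*c)=c$.

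### 3.2 The induction

We prove the following two statements for all $n\ge0$. Their constants do not depend on $M$, $S$ or $z$.

**Subdivision $(\mathrm S_n)$.** For each $q\ge1$ there is $K=K(n,q)\ge1$ with the following property. Let $z\in G\cup\{\infty\}$ and $r\ge K$. There is a chain map $\varphi$, defined on simplices of $(D_z,\rho_z)$ of dimension at most $n$ and diameter at most $qr$, with values in chains of $D_z$, such that:

* (a) $\varphi\sigma$ has mesh at most $r$, and $\|\varphi\sigma\|\le K$;
* (b) every vertex of $\varphi\sigma$ lies above some vertex of $\sigma$, and within distance $Kr$ of every vertex of $\sigma$;
* (c) $\varphi\sigma=\sigma$ if $\operatorname{diam}\sigma\le r/K$.

**Filling $(\mathrm F_n)$.** There is $A=A(n)\ge1$ with the following property. Let $z\in G$, $r\ge A$ and $R>0$. Let $c$ be an $n$-cycle in $(D_z,\rho_z)$ of mesh at most $r$, whose vertices $v$ satisfy $\lambda(v,z)\le R$. Then $c=\partial b$ for a chain $b$ in $D_z$ with
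$$\operatorname{mesh}b\le Ar,\qquad\|b\|\le A^{1+R/r}\|c\|,$$
and every vertex of $b$ lies above some vertex of $c$.

The identity map proves $(\mathrm S_0)$.

**Lemma 3.1.** *$(\mathrm S_n)$ implies $(\mathrm F_n)$.*

*Proof.* Put $K=K(n,3)$. We will choose $A\ge K$, so $(\mathrm S_n)$ supplies a map $\varphi$ for $q=3$ at scale $r$.

Define $p:D_z\to D_z$ as follows. If $\lambda(v,z)\le r$, put $p(v)=z$. Otherwise take a shortest expression $v^{-1}z=s_1\cdots s_\ell$ over $S$, and put $p(v)=vs_1\cdots s_{\lfloor r\rfloor}$. Then
$$v\le p(v),\qquad\rho_z(v,p(v))\le r,\qquad\lambda(p(v),z)\le\max\{0,\lambda(v,z)-r/2\}.$$

The induced chain map $p_*$ takes mesh at most $r$ to mesh at most $3r$. Hence $\psi=\varphi p_*$ is a chain map from the complex of chains of dimension at most $n$ and mesh at most $r$ to itself. It multiplies norms by at most $K$. Every vertex of $\psi\sigma$ lies above $p(v)$ for some vertex $v$ of $\sigma$, and within distance $(K+1)r$ of every vertex of $\sigma$.

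Put $t=\lceil2R/r\rceil$. By (2.1), all vertices $v$ of $\psi^tc$ satisfy $\lambda(v,z)=0$.

Define $H$ inductively by $H=0$ in degree $-1$ and
$$H\sigma=v_0*(\sigma-\psi\sigma-H\partial\sigma),$$
where $v_0$ is the first vertex of $\sigma$. By induction the chain in parentheses is a cycle, so $\partial H+H\partial=1-\psi$.

Every vertex of $H\sigma$ is a vertex of $\sigma$, or of $\psi\tau$ for a face $\tau$ of $\sigma$, possibly $\sigma$ itself. It therefore lies above a vertex of $\sigma$ and within $(K+2)r$ of $v_0$. The recursion also gives $\|H\sigma\|\le K'$, with $K'$ depending only on $n$.

Now put
$$b=\sum_{i=0}^{t-1}H\psi^ic+z*\psi^tc.$$
Then $\partial b=c$, the mesh of $b$ is at most $2(K+2)r$, and every vertex of $b$ lies above a vertex of $c$. Also
$$\|b\|\le(tK'+1)K^t\|c\|\le\big(K(K'+1)\big)^t\|c\|.$$
Since $t\le1+2R/r$, we may take $A=\max\{2(K+2),\,K^2(K'+1)^2\}$. ∎

**Lemma 3.2.** *$(\mathrm S_n)$ and $(\mathrm F_n)$ imply $(\mathrm S_{n+1})$.*

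*Proof.* Fix $q$, and put $A=A(n)$ and $K_1=K(n,qA)$. Let $r\ge A\max\{A,K_1\}$ and $r'=r/A$. Apply $(\mathrm S_n)$ with ratio $qA$ at scale $r'$. This defines $\varphi$ on simplices of dimension at most $n$ and diameter at most $qr$.

Let $\sigma$ be an $(n+1)$-simplex of diameter at most $qr$. If its diameter is at most $r'/K_1$, then $\varphi$ fixes its proper faces, and we put $\varphi\sigma=\sigma$.

Otherwise consider the cycle $c=\varphi\partial\sigma$. It has mesh at most $r'$ and norm at most $(n+2)K_1$. For every pair of vertices lying in a common simplex of $c$, choose a witness in $D_z$ that the pair is $r'$-small. Let $F$ consist of these witnesses and the vertices of $c$ and $\sigma$.

The cardinality of $F$ is bounded by a number $m=m(n,q)$. All its points are within $(q+K_1+1)r$ of the first vertex of $\sigma$. By (3.1), $F$ has an upper bound $z'\in D_z$ with
$$\lambda(v,z')\le R:=m(q+K_1+1)r\qquad(v\in F).$$

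All the chosen witnesses lie below $z'$. Therefore $c$ has mesh at most $r'$ also for $\rho_{z'}$. Apply $(\mathrm F_n)$ in $D_{z'}$ at scale $r'$, and let $\varphi\sigma$ be the resulting filling of $c$.

Since $\rho_z\le\rho_{z'}$ on $D_{z'}$, this filling has $\rho_z$-mesh at most $Ar'=r$. Its norm is at most $A^{1+R/r'}(n+2)K_1$, which depends only on $n$ and $q$.

Each vertex $w$ of $\varphi\sigma$ lies above a vertex of $c$, hence above a vertex of $\sigma$. By (2.1), $\lambda(w,z')\le R$. Thus $z'$ witnesses that $w$ is within $R$ of every vertex of $\sigma$.

Conditions (a)–(c) now hold for a sufficiently large $K(n+1,q)\ge A\max\{A,K_1\}$. ∎

This completes the induction. The bound in $(\mathrm F_n)$ is exponential in $R/r$, but it was used only for bounded $R/r$. Repeated subdivision now gives a polynomial bound.

**Theorem 3.3.** *Fix $n\ge0$, and put $K=K(n+1,2)$ and $\alpha_n=\log_2K$. Let $M$ be any Ore monoid with any spanning set, and let $1\le r\le L$. Every $n$-cycle $c$ in $(G,\rho)$ of mesh at most $r$, whose vertex set has diameter at most $L$, bounds a chain $b$ with*
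$$\operatorname{mesh}b\le Kr,\qquad\|b\|\le K(L/r)^{\alpha_n}\|c\|.$$

*Proof.* Put $t=\lceil\log_2(L/r)\rceil$ and $r_j=2^jKr$. Let $\varphi_j$ be given by $(\mathrm S_{n+1})$ with $z=\infty$, $q=2$ and scale $r_j$. By (c), each $\varphi_j$ fixes $c$.

Choose a vertex $v$ of $c$. The cone $b_t=v*c$ has boundary $c$, norm $\|c\|$, and mesh at most $L\le r_t$. Put $b_j=\varphi_jb_{j+1}$ for $j=t-1,\dots,0$. Then $b_j$ has boundary $c$ and mesh at most $r_j$. Finally,
$$\|b_0\|\le K^t\|c\|\le K(L/r)^{\alpha_n}\|c\|.\qquad∎$$

### 3.3 Proof of Theorem A

Let $S$ be finite. Then $\rho$-balls are finite. Let $P_r$ be the Rips complex whose simplices are the finite subsets of $G$ of $\rho$-diameter at most $r$. The group $G$ acts cocompactly on $P_r$ with finite stabilisers, and $\bigcup_rP_r$ is contractible.

Ordered chains compute simplicial homology. So Theorem 3.3 shows that $\widetilde H_n(P_r)\to\widetilde H_n(P_{Kr})$ is zero for $r\ge1$. Brown's criterion [Br, Theorem 2.2] says that, for such a filtration, $G$ is of type $FP_\infty$ if for all $n$ and $r$ some map $\widetilde H_n(P_r)\to\widetilde H_n(P_{r'})$ is zero. As $G$ is also finitely presented, it is of type $F_\infty$.

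Let $X$ be as in the introduction. The cellular complex $C_*(X)$ and the complex $C_*(G)$ of all tuples are free $\mathbb ZG$-resolutions of $\mathbb Z$. Choose equivariant augmentation-preserving chain maps
$$\mu:C_*(X)\to C_*(G),\qquad\nu:C_*(G)\to C_*(X),$$
and an equivariant homotopy $J$ with $\partial J+J\partial=1-\nu\mu$.

Fix $n\ge1$. There are finitely many orbits of $n$-cells. Hence there is $C\ge1$ such that, for every $n$-cycle $c$ of $X$, the cycle $\mu c$ has mesh at most $C$, and $\|\mu c\|,\|Jc\|\le C\|c\|$.

Split $\mu c$ into connected pieces $c_i$, linking two simplices when they share a vertex. Each $c_i$ is a cycle of diameter at most $C\|c_i\|$. By Theorem 3.3, $\mu c$ bounds a chain $b$ of mesh at most $KC$ with
$$\|b\|\le K\sum_i\|c_i\|^{1+\alpha_n}\le K(C\|c\|)^{1+\alpha_n}.$$

There are finitely many orbits of $(n+1)$-simplices of diameter at most $KC$, so $\|\nu b\|=O(\|b\|)$. The chain $\nu b+Jc$ has boundary $c$ and norm $O(\|c\|^{1+\alpha_n})$. Together with Proposition 2.3, this proves Theorem A. ∎

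## 4. Proof of Theorem B

From now on $S$ is finite. Call $\zeta\in M$ a *central bound* if it is central in $G$ and $s\le\zeta$ for all $s\in S$. In that case $x\le\zeta^k$ for all $x\in S^k$. Since $G=MM^{-1}$, every $g\in G$ then satisfies $\zeta^kg\in M$ for large $k$.

Let the integer $C$ bound the distance between two mcms of any pair, and put $B=NC$.

**Lemma 4.1.** *Let $F\subseteq M$ be finite and nonempty. If $m$ is a minimal upper bound of $F$ and $w$ is any upper bound, then $\delta(w,m)\le B$.*

*Proof.* We first reduce to at most $N$ elements of $F$. For each non-unit $s\in S$, minimality of $m$ gives $a_s\in F$ with $a_s\not\le ms^{-1}$. Let $F'$ consist of these elements and one arbitrary element of $F$. Since $1\in S$, we have $|F'|\le N$.

Every element strictly below $m$ lies below $ms^{-1}$ for some non-unit $s\in S$. Hence $m$ is a minimal upper bound of $F'$.

Write $F'=\{a_1,\dots,a_k\}$. Put $m_1=a_1$, and choose an mcm $m_j\le m$ of $m_{j-1}$ and $a_j$. By minimality, $m_k\in mU$.

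We claim that $\delta(w,m_j)\le(j-1)C$. This is clear for $j=1$. For $j\ge2$, choose $w'\ge w,m_{j-1}$ with $\lambda(w,w')\le(j-2)C$. Then $w'$ lies above some mcm $m'$ of $m_{j-1}$ and $a_j$. Hence
$$\delta(w,m_j)\le\delta(w,w')+\delta(w',m')+\delta(m',m_j)\le(j-2)C+0+C.$$
The case $j=k$ proves the lemma. ∎

**Lemma 4.2.** *There is a central bound.*

*Proof.* For $k\ge1$ choose a minimal upper bound $t_k$ of $S^k$. Fix $s\in S$.

By the square lemma, each $x\in S^k$ lies below $sx'$ for some $x'\in S^k$. So $st_k$ is an upper bound of $S^k$, and Lemma 4.1 gives $\delta(st_k,t_k)\le B$.

For $x\in S^k$ and $y\in S$, the square lemma at $x$ gives $y'\in S$ with $xy\le t_ky'\le t_kt_1$. So $t_kt_1$ is an upper bound of $S^{k+1}\supseteq sS^k$. As $st_k$ is a minimal upper bound of $sS^k$, we get
$$\delta(t_k,st_k)\le\lambda(1,t_1)+B.$$

By Lemma 2.2, all the elements $t_k^{-1}st_k$ lie in one finite set. Hence the map $s\mapsto t_k^{-1}st_k$ on $S$ is the same for infinitely many $k$. Choose two such indices $k<l$ with $t_kt_1\in S^l$. Then $\zeta=t_lt_k^{-1}$ commutes with $S$, so it is central. Consequently $\zeta=t_k^{-1}t_l\ge t_1$. ∎

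Translating by powers of $\zeta$ extends Lemma 4.1 to all nonempty finite $F\subseteq G$. Thus
$$m\le w\zeta^B\tag{4.1}$$
for every minimal upper bound $m$ and every upper bound $w$ of such a set.

We now adjoin finite joins, as in the Dedekind–MacNeille completion, and use the interval argument of [HO] and [Ha].

Let $\mathcal V$ be the collection of sets of upper bounds of nonempty finite subsets of $G$. Write $P\preceq Q$ for $P\supseteq Q$. Then $\mathcal V$ has joins, given by $P\vee Q=P\cap Q$. The group $G$ acts by order automorphisms, and $P\preceq P\zeta$. Make $\mathcal V$ a graph by joining distinct $P,Q$ when $P\preceq Q\zeta$ and $Q\preceq P\zeta$.

*Distances.* We claim that
$$\operatorname{dist}(P,Q)\le k\iff P\preceq Q\zeta^k\text{ and }Q\preceq P\zeta^k.\tag{4.2}$$
The forward implication and the case $k=0$ are clear. Suppose the right side holds with $k\ge1$, and put $R=P\zeta^{-1}\vee Q\zeta^{1-k}$. Then
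$$P\zeta^{-1}\preceq R\preceq P\zeta,\qquad Q\zeta^{1-k}\preceq R\preceq Q\zeta^{k-1},$$
and induction proves the claim. For any $P,Q$, the right side of (4.2) holds for large $k$. So the graph is connected.

*The action.* Each $P\in\mathcal V$ is determined by its nonempty set $\min P$ of minimal elements, because $P=(\min P)M$. For $m\in\min P$, (4.1) gives
$$\min P\subseteq m[\zeta^{-B},\zeta^B],$$
and this interval is finite. So there are finitely many orbits of vertices, and stabilisers are finite.

If $Q$ is adjacent to $P$ and $m'\in\min Q$, then $m\zeta\in Q$ and $m'\zeta\in P$. By (4.1), $m'\in m[\zeta^{-B-1},\zeta^{B+1}]$. Hence the graph is locally finite, and the action is proper and cocompact.

*The Helly property.* We must show that pairwise intersecting balls have a common vertex. Since balls are finite, it suffices to treat finitely many balls, with centres $P_i$ and radii $r_i$. By (4.2), $P_i\zeta^{-r_i}\preceq P_j\zeta^{r_j}$ for all $i,j$. Hence $\bigvee_iP_i\zeta^{-r_i}$ belongs to every ball.

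Groups acting properly and cocompactly on Helly graphs are biautomatic [CCGHO, Theorem 1.5(1)]. This proves Theorem B. ∎

## 5. Proof of Theorem C

If $y$ is a head of $x$, repeated use of the square lemma gives an upper bound of $T(x)$ in $S^N$ below $y$. By minimality, $y\in S^N$. So the set $\Sigma$ of all heads is finite. It contains $S$. A head of a non-unit is a non-unit.

A *normal path* from $g$ to $z\ge g$ is an infinite sequence $(g_i)$ with $g_0=g$, in which $g_i^{-1}g_{i+1}$ is a head of $g_i^{-1}z$. Equivalently, $g_{i+1}\le z$ is a minimal upper bound of $g_iS\cap D_z$. Such a path increases strictly until it reaches $zU$, and then stays there. Up to these final units, it is the path of a normal decomposition.

By hypothesis, there is therefore $C$ such that any two normal paths from $g$ to $z$ satisfy $d(g_i,g_i')\le C$ for all $i$.

**Lemma 5.1.** *There is $C'$ with the following property. If $h\in gS^k$, $k\ge1$ and $h\le z$, then any normal paths from $g$ and $h$ to $z$ satisfy $d(g_i,h_i)\le kC'$.*

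*Proof.* First suppose only that $g\le h\le z$. If $s\in S$ and $gs\le z$, the square lemma gives $s'\in S$ with $gs\le hs'\le z$. Hence $gs\le h_1$. So $h_1$ lies above a minimal upper bound of $gS\cap D_z$.

Iterating, we obtain a normal path $(g_i')$ from $g$ to $z$ with $g_i'\le h_i$ for all $i$. It follows that
$$\delta(h_i,g_i)\le\delta(h_i,g_i')+\delta(g_i',g_i)\le C.\tag{5.1}$$

Now let $h\in gS$. Then $h\le g_1$, so (5.1), applied to this pair, gives $\delta(g_{i+1},h_i)\le C$. Hence $\delta(g_i,h_i)\le N+C$. Lemma 2.2 proves the case $k=1$ with $C'=f(N+C)$. The general case follows by the triangle inequality. ∎

**Lemma 5.2.** *There is a central bound.*

*Proof.* Let $t$ be a minimal upper bound of $S$. If $z\ge gt^i$, then $g,gt,\dots,gt^i$ begins a normal path to $z$. For $s\in S$, choose $z\ge t^i,st^i$. Lemma 5.1 gives $d(t^i,st^i)\le C'$.

Thus the maps $s\mapsto t^{-i}st^i$ on $S$ coincide for two indices $i<j$. Take $\zeta=t^{j-i}$. ∎

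Let $\mathcal L$ consist of the words $(\zeta^{-1})^kw$, where $k\ge0$, the word $w$ over $\Sigma$ is a normal decomposition of some $x\in M$, and either $k=0$ or $\zeta\not\le x$. Every $g\in G$ has a representative in $\mathcal L$. In any such representative, $k$ is the least nonnegative integer with $\zeta^kg\in M$.

*Regularity.* Whether $x_i$ is a head of $x_i\cdots x_n$ depends only on $x_i$ and $T(x_i\cdots x_n)$. If $\zeta\in S^l$, then $T_l(x)$ determines whether $\zeta\le x$. By (2.2), and since regular languages are closed under reversal, $\mathcal L$ is regular.

*Fellow travelling.* Let $u,u'\in\mathcal L$ represent $g$ and $sg$, where $s\in S$, and let $k,k'$ be their exponents. Since $s$ and $s^{-1}\zeta$ lie in $M$, we have $k'\in\{k,k-1\}$.

Draw $u$ from $1$ and $u'$ from $s^{-1}$, so that both paths end at $g$. Their initial parts pass through $\zeta^{-i}$ and $s^{-1}\zeta^{-i}$, which are at distance at most $1$. Their remaining parts are normal paths to $g$, starting at $a=\zeta^{-k}$ and $a'=s^{-1}\zeta^{-k'}$. Either $a=a's$ or $a'=a(s^{-1}\zeta)$. By Lemma 5.1, the two paths have uniformly bounded synchronous distance.

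Once one path has ended, the other stays in a ball of bounded radius about $g$. A normal path does not repeat a vertex before it ends, so the lengths of $u$ and $u'$ differ by a bounded amount. Hence the paths also fellow travel when read backwards from $g$.

Thus the language of formal inverses of words of $\mathcal L$ is regular, maps onto $G$, and has the fellow traveller property for right multiplication by generators. The case $s=1$ covers two words for the same element. By [Ep, Theorem 2.3.5], this language is an automatic structure. ∎

## 6. Proof of Theorem D

The falsification by fellow traveller property says that every non-geodesic path fellow travels asynchronously, with a uniform constant, with a shorter path having the same endpoints. It implies regularity of geodesics and rational growth [NS, §4].

Put $S=\mathrm{Div}(\Delta)$. By [D, Lemma 8.3(i) and Proposition 8.5], $S$ is also the set of right divisors of $\Delta$, and conjugation by $\Delta$ preserves $S$ and $M$. In particular, $S^{-1}\Delta=S$.

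Use the alphabet $(S\cup S^{-1})\setminus\{1\}$. Call a letter positive if it lies in $S$, and negative otherwise. Let $1=g_0,\dots,g_n=g$ be a non-geodesic path, so that $n\ge2$. A shorter word for $g$ has fewer positive letters or fewer negative letters. Inverting both words and exchanging the two labels if necessary, we may assume that it has fewer negative letters. In either case positive letters lie in $S$ and negative letters in $S^{-1}$.

Let $Q_i$ count the negative letters among the first $i$, and put $y_i=g_i\Delta^{Q_i}$. Then $y_0=1$ and $y_{i+1}\in y_iS$. The same observation for the shorter word gives $g\Delta^{Q_n-1}\in M$. Hence $\Delta\le y_n$.

Put $y_1'=\Delta$, which lies in $y_1S$. The square lemma successively gives
$$y_{i+1}'\in y_i'S\cap y_{i+1}S,\qquad y_{i+1}'\le y_n.$$
Then $y_n'\in y_nU$. Since $SU=S$, we may take $y_n'=y_n$.

For $1\le i\le n$ define
$$g_i'=y_i'\Delta^{-\max\{1,Q_i\}}.$$
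We have $g_1'=1$, and $g_n'=g$ because $Q_n\ge1$. Each of $g_i'^{-1}g_{i+1}'$ and $g_i^{-1}g_i'$ is conjugate, by a power of $\Delta$, to an element of $S$ or of $S\Delta^{-1}=S^{-1}$. So $(g_i')$ is a path of length at most $n-1$ from $1$ to $g$, with $d(g_i,g_i')\le1$. ∎

## 7. Examples and proof of Theorem E

Consider a graded cancellative monoid $P=\bigsqcup_{n\ge0}P_n$, with $P_0$ trivial, generated by a finite set $P_1$ of atoms. Suppose that:

$(*)$ whenever two atoms, possibly equal, divide an element $z$ of degree at least $2$, they have a common multiple of degree $2$ dividing $z$.

Then $P_0\cup P_1$ spans $P$. If some $\Delta\in P_2$ is divisible by all atoms, then $\mathrm{Div}(\Delta)=P_0\cup P_1\cup\{\Delta\}$ also spans $P$. So $\Delta$ is a Garside element.

In the *Segre product* $P\#Q=\bigsqcup_nP_n\times Q_n$, divisibility is componentwise, so $(*)$ is preserved. Condition $(*)$, and the use of Segre products and Veronese submonoids, are borrowed from the theory of strongly Koszul semigroup rings [HHR].

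Commutative monoids are written additively, and $|u|$ denotes the $\ell^1$-norm of a vector.

### 7.1 No Garside element

Let $V=\{u\in\mathbb N^3:|u|\text{ is even}\}$, graded by $|u|/2$. Divisibility is coordinatewise and $(*)$ holds. So $V$ is a thin Ore monoid.

Suppose that $\Delta=(p,q,r)$ is a Garside element. It is divisible by every atom, so $p,q,r\ge2$. Choose $j\in\{1,2\}$ with $p+j$ even. Then $x=(p,j,0)$ and $y=(0,1,1)$ divide $\Delta$. Their only common multiple dividing $z=(p+1,j,1)$ is $z$ itself. The spanning property forces
$$z-y=(p+1,j-1,0)\in\mathrm{Div}(\Delta),$$
which is false.

Every mcm of two elements $x,y\in V$ is $\max(x,y)$ or $\max(x,y)+e_i$. So Theorem B applies.

For $S=V_0\cup V_1$, a head of $x$ is $\min(x,(2,2,2))$, plus some $e_i$ if parity requires it. This correction occurs only when $x$ has a coordinate equal to $1$, which is then exhausted. It therefore occurs at most three times in a normal decomposition. The $i$th prefix of any normal decomposition of $x$ is thus within $\ell^1$-distance $3$ of $\min(x,(2i,2i,2i))$. So Theorem C applies as well. This proves E(1).

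### 7.2 Cones over modular Cayley graphs

A graph is *modular* if any three vertices have a median, that is, a vertex lying on a geodesic between each pair. Such graphs are bipartite. Let $\Gamma\ne1$ be a group with a locally finite modular Cayley graph and word length $|\cdot|$. Put
$$C(\Gamma)=\{(h,n)\in\Gamma\times\mathbb N:|h|\le n,\ |h|\equiv n\bmod2\}.$$
Compare the Garside structures on products with $\mathbb Z$ in [HH].

This monoid satisfies $(*)$. Indeed, let $(a,1)$ and $(b,1)$ divide $(h,n)$, with $n\ge2$. The case $a=b$ is immediate. If $|h|\le n-2$, use $(1,2)$. Otherwise $a$ and $b$ are both at distance $n-1$ from $h$, and we use $(w,2)$ for a median $w$ of $a,b,h$.

Hence $(1,2)$ is a central Garside element. The group of fractions has index $2$ in $\Gamma\times\mathbb Z$. Type $F_\infty$ passes to finite-index overgroups and to retracts, so Theorem A also shows that every such $\Gamma$ is of type $F_\infty$.

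### 7.3 Heads in two Segre products

Put $O=C(\mathbb Z^3)$, with the standard generators, and $E=\{0\}\cup(\mathbb Z/2\times\mathbb N_{\ge1})$, graded by the second coordinate. The monoids $O$, $\mathbb N^2$ and $E$ satisfy $(*)$. They have Garside elements $(0,2)$, $(1,1)$ and $(0,2)$, respectively. These combine to give Garside elements $\Delta$ in
$$Y=O\#\mathbb N^2\qquad\text{and}\qquad Z=O\#\mathbb N^2\#E.$$

In one of the three factors, call a divisor of $x\ne0$ *full* if every atom dividing $x$ divides it. Let $k(x)$ be the least degree of a full divisor.

* In $\mathbb N^2$, $k(v)$ is the size of the support of $v$. Full divisors are those with the same support.
* In $E$, $k(x)=\min\{2,\deg x\}$. Every divisor of at least this degree is full.
* For $(u,n)\in O$ with $|u|\le n-2$, we have $k=2$. The full divisors are those divisible by $(0,2)$.
* For $(u,n)\in O$ with $|u|=n$, the divisors are the $(u',|u'|)$ with $u'$ coordinatewise between $0$ and $u$. Here $k$ is the size of the support of $u$, and the full divisors are those divisible by $(\operatorname{sgn}u,k)$.

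In each case, a full divisor lies above a full divisor of every degree between $k(x)$ and its own.

Now let $z\ne0$ lie in $Y$ or $Z$, and take $S=\mathrm{Div}(\Delta)$. If $\Delta\le z$, the only head of $z$ is $\Delta$. Otherwise the heads are exactly the divisors of $z$ whose components are all full and whose degree is the maximum of $k$ over the components of $z$.

### 7.4 Unequal lengths

Write elements of $Y$ as $(u;v)$, of degree $|v|$. Put
$$p=(1,1,1;2,1),\quad q=(1,1,1;1,2),\quad a=(1,0,0;0,1),\quad b=(2,0,0;1,1).$$
Then
$$p+a+a=q+b=(3,1,1;2,3).$$
By §7.3, both $p$ and $q$ are heads of this element. Also $a$ is a head of $2a$ and of $a$, and $b$ is a head of $b$. So $(p,a,a)$ and $(q,b)$ are $\Delta$-normal decompositions of the same element. This proves E(2).

### 7.5 Equal lengths without fellow travelling

Let $z\in Z$ be nonzero, with $O$-component $(u,n)$. By §7.3, the $O$-component of any head of $z$ is:

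* $(u,1)$, if $n=1$;
* $(0,2)$, if $|u|\le n-2$;
* the unique full divisor of $(u,n)$ of degree $\max\{2,|\operatorname{supp}u|\}$, if $|u|=n\ge2$.

It depends only on $(u,n)$. By induction, all $\Delta$-normal decompositions of $z$ have the same sequence of $O$-components, and hence the same length. Thus $Z$ satisfies the hypotheses of [D, Theorem 1.2].

Lift $p$ and $q$ to $Z$ by giving each the $E$-component $(0,3)$. By §7.3, every word in $p$ and $q$ is $\Delta$-normal. The words $p^mq^m$ and $q^mp^m$ represent the same element. Their prefixes of length $m$ differ by $m(p-q)$. Since $p-q$ has infinite order, their synchronous distance tends to infinity. This proves E(3). ∎

**Remark.** The error in [D] enters in the "moreover" clause of Lemma 7.1. That clause asserts that every $S$-simple divisor of $x$ divides a head of $x$. It already fails in $\langle a,b\mid a^2=b^2,\ ab=ba\rangle^+$ with $S=\mathrm{Div}(a^2)$. There the simple element $ab$ divides $a^3$, whose only head is $a^2$.
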